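\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Age}{Age}
\DeclareMathOperator{\Var}{Var}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\NGu}{\mathbb{NG}}
\newcommand{\NPo}{\mathbb{NP}}

\begin{document}

\title[Concentration of measure for operator spaces]{Concentration of measure for operator spaces and noncommutative Choquet simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The noncommutative Gurarij space $\NGu$ and the noncommutative Poulsen simplex $\NPo$ come from the Fra\"{\i}ss\'e limits of the finite-dimensional exact operator spaces and operator systems. Using the Dual Ramsey Theorem, Barto\v{s}ov\'a, L\'opez-Abad, Lupini and Mbombo showed that $\Aut(\NGu)$ is extremely amenable, and that the universal minimal flow of $\Aut(\NPo)$ is the state space $\NPo_1$.

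We give one short proof of both results. It needs only a cutoff function on a ball in a finitely generated group and a variance estimate on a finite product space. It applies to every approximately ultrahomogeneous operator space or system whose age is closed under $\infty$-sums.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{flow} of a topological group $G$ is a nonempty compact Hausdorff space with a continuous action of $G$. It is \emph{minimal} if all its orbits are dense. Up to isomorphism, exactly one minimal flow maps continuously and equivariantly onto all the others, and it is called the \emph{universal minimal flow} of $G$. It is a single point precisely when $G$ fixes a point in each of its flows, and $G$ is then said to be \emph{extremely amenable}.

There are two main methods for proving extreme amenability. The first, due to Gromov and Milman \cite{GM}, is concentration of measure. The second is the Kechris--Pestov--Todorcevic (KPT) correspondence \cite{KPT}, extended to metric structures by Melleray and Tsankov \cite{MT}, which reduces the problem to a Ramsey theorem. Barto\v{s}ov\'a, L\'opez-Abad, Lupini and Mbombo applied the second method to the Gurarij space and the Poulsen simplex in \cite{BLLM1}. In \cite{BLLM2} they turned to the noncommutative Gurarij space $\NGu$ \cite{Oik,Lup16} and the noncommutative Poulsen simplex $\NPo$ \cite{Lup18}. Their main results are that $\Aut(\NGu)$ is extremely amenable, and that the universal minimal flow of $\Aut(\NPo)$ is the space $\NPo_1$ of states on the operator system $A(\NPo)$. They also obtained the $q$-minimal and column versions of these statements \cite[Theorems 3.8 and 4.10]{BLLM2}.

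The proof in \cite{BLLM2} starts from the structure of complete isometries between sums of matrix spaces. The duals of these maps are coded by rigid surjections, and the Dual Ramsey Theorem of Graham and Rothschild \cite{GR} is applied, once for operator spaces and once for operator systems. The resulting Ramsey properties are transferred to larger classes and fed into the KPT correspondence. For $\NPo$ one needs in addition a Fra\"{\i}ss\'e limit with a generic state, and a criterion from \cite{MNT}. We know of no earlier proof that avoids the Dual Ramsey Theorem, even in the commutative case.

In this paper we prove the same results (Theorems \ref{thm:ea} and \ref{thm:umf}) without any of these steps. We use two properties of the space $M$ in question, both immediate from its definition: $M$ is approximately ultrahomogeneous, and its age is closed under $\infty$-sums. For an operator space the idea is the following. Given finitely many automorphisms of $M$, let $B$ be the ball of radius $N$ in the group they generate, and consider the complete contractions
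\[
T_w=\Bigl(1-\frac{|w|}{N}\Bigr)w,\qquad w\in B.
\]
One of them is the identity. Since they vanish on the boundary of $B$, composition with a generator permutes them up to an error of $1/N$. The size of the boundary is irrelevant, so no amenability is needed. Listing the maps $T_w$ in a random order thus gives a random embedding of $M$ into an $\infty$-sum of copies of $M$, with almost invariant distribution. An average of many independent such embeddings is also concentrated, and this produces a fixed point. For an operator system, we damp $w$ towards a state rather than towards $0$. The same argument then maps the state space into every flow.

The overall scheme of approximating by a finite group and using concentration on its powers is the one Pestov used for the Urysohn space \cite{Pes02,Pes07}; the use of powers goes back to Glasner and Furstenberg--Weiss \cite{Gla98}. The closest earlier work is \cite[Section 4]{MT}, where the scheme is turned into a criterion with two hypotheses: an $\ell_1$ property, and an approximate extension property for partial automorphisms. Melleray and Tsankov suggested the Gurarij space as a candidate, but left the second hypothesis open. (Exact extension fails for finite-dimensional normed spaces \cite{KM}.) What we add is Lemma \ref{lem:cutoff}, which takes the place of the extension property, and the direct passage to the state space in Proposition \ref{prop:map}. In that lemma, partial translations of a ball are completed to permutations as in the classical proof that free groups are residually finite. Lemma \ref{lem:average} is a version of the diagonal embeddings into $\ell_1$-powers from \cite{MT}. We realize them inside $\infty$-sums, because $\ell_1$-sums lead out of the class of ($1$-)exact operator spaces.

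Section \ref{sec:prelim} fixes the terminology and proves the standard concentration estimate that we need. Section \ref{sec:spaces} contains the main argument and the extreme amenability of $\Aut(\NGu)$. Its last two subsections, which the main theorems do not depend on, recover from the same construction the approximate Ramsey property for operator spaces and the results of \cite{BLLM2} on stabilizers. Section \ref{sec:systems} identifies the universal minimal flow of $\Aut(\NPo)$.

\section{Fra\"{\i}ss\'e limits and concentration of measure}\label{sec:prelim}

\subsection{Operator spaces and operator systems}

An \emph{operator space} is a closed subspace $E$ of the algebra of bounded operators on a Hilbert space, with the induced norms on the matrix spaces $M_r(E)$. It is an \emph{operator system} if it is self-adjoint and contains the identity operator $1$; see \cite{Pau}. We treat the two categories together. A \emph{morphism} is a complete contraction and an \emph{embedding} is a complete isometry. For operator systems both are required to be unital, and ``subspace'' means ``operator subsystem''. The group $\Aut(E)$ of surjective embeddings $E\to E$ carries the topology of pointwise convergence. For a finite set $D\subseteq E$ and maps $\phi,\psi$ from $D$ into a normed space, we put
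\[
d_D(\phi,\psi)=\max_{x\in D}\|\phi(x)-\psi(x)\|.
\]

In an $\infty$-sum $E_1\oplus_\infty\dots\oplus_\infty E_k$, the norm of a matrix is the largest of the norms of its $k$ coordinates. We write $\ell_\infty^k(E)$ if all the summands equal $E$. Two evident facts will be used repeatedly. A convex combination of morphisms is a morphism. A map into an $\infty$-sum is an embedding if all its coordinates are morphisms and one of them is an embedding.

For an operator system $E$, let $S(E)$ be the weak*-compact space of \emph{states}, that is, of unital positive functionals on $E$. For an operator space $E$ we make the convention that
\[
S(E)=\{0\},\qquad\text{and the expression $s(x)1$ stands for $0$.}
\]
In both cases $x\mapsto s(x)1$ is a morphism $E\to E$ for every $s\in S(E)$, and $S(E)$ is an $\Aut(E)$-flow under $gs=s\circ g^{-1}$. To avoid inverses, we write $p\cdot g=g^{-1}p$ for a point $p$ of any flow. Thus $p\cdot(gh)=(p\cdot g)\cdot h$, and $s\cdot g=s\circ g$ for $s\in S(E)$.

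\subsection{Fra\"{\i}ss\'e classes and their limits}

The \emph{age} of an operator space or system $M$ is the class $\Age(M)$ of finite-dimensional objects of the same category that embed into $M$.

\begin{definition}
We say that $M$ is
\begin{enumerate}[(a)]
\item \emph{approximately ultrahomogeneous}, or \emph{homogeneous} for short, if every embedding of a finite-dimensional subspace $E\subseteq M$ into $M$ is a pointwise limit on $E$ of automorphisms of $M$;
\item \emph{sum-closed} if $E_1\oplus_\infty E_2\in\Age(M)$ whenever $E_1,E_2\in\Age(M)$.
\end{enumerate}
\end{definition}

Given a class $\mathbb I$ of finite-dimensional operator spaces or systems, let $\langle\mathbb I\rangle$ consist of those finite-dimensional $E$ that admit, for every $\delta>0$, an injective morphism $\phi$ into a member of $\mathbb I$ with $\|\phi^{-1}\|_{\mathrm{cb}}\le1+\delta$. The \emph{Fra\"{\i}ss\'e limit} of $\mathbb I$ is the separable homogeneous $M$ with $\Age(M)=\langle\mathbb I\rangle$. The objects studied in \cite{BLLM2} are the following limits, whose existence and uniqueness are proved in \cite[Sections 6 and 8]{Lup18}.

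\begin{example}\label{ex:limits}
\mbox{}
\begin{enumerate}[(1)]
\item In the category of operator spaces, the limits of $\{M_q\}_q$, $\{\ell_\infty^n(M_q)\}_n$ and $\{\ell_\infty^n(M_{q,1})\}_{n,q}$ are the noncommutative Gurarij space $\NGu$, the $q$-minimal Gurarij space $\mathbb G_q$ and the column Gurarij space $\mathbb{CG}$. The space $\mathbb G_1$ is the Gurarij Banach space.
\item In the category of operator systems, the limits of $\{M_q\}_q$ and $\{\ell_\infty^n(M_q)\}_n$ are denoted by $A(\NPo)$ and $A(\mathbb P^{(q)})$.
\end{enumerate}
In each of these classes $\mathbb I$, the $\infty$-sum of two members embeds into a third. Taking direct sums of maps, we see that $\langle\mathbb I\rangle$ is closed under $\infty$-sums. Hence all these limits are homogeneous and sum-closed.
\end{example}

\subsection{Concentration on finite products}

Let $H$ be a nonempty finite set. We give $H^n$ the uniform probability $\Pr$ and the normalized Hamming distance $d(\pi,\pi')=|\{i:\pi_i\ne\pi_i'\}|/n$. The next lemma is a weak form of a classical inequality; see \cite{Led}.

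\begin{lemma}\label{lem:conc}
Let $\eta>0$, and suppose that $u:H^n\to\mathbb R$ satisfies $|u(\pi)-u(\pi')|\le1$ whenever $d(\pi,\pi')\le\eta$. If $m$ is a median of $u$, then
\[
\Pr(|u-m|>1)\le\frac{4}{n\eta^2}.
\]
\end{lemma}

\begin{proof}
Let $v$ be the distance to the set $\{u\le m\}$. Changing one coordinate changes $v$ by at most $1/n$. Hence the $n$ differences $\mathbb E(v\mid\pi_1,\dots,\pi_i)-\mathbb E(v\mid\pi_1,\dots,\pi_{i-1})$ are bounded by $1/n$. They are orthogonal and add up to $v-\mathbb Ev$, so $\Var v\le1/n$. Now $v=0$ with probability at least $1/2$, and $v>\eta$ on $\{u>m+1\}$. For independent $\pi$ and $\pi'$ this gives
\[
\frac1n\ge\Var v=\frac12\,\mathbb E\bigl[(v(\pi)-v(\pi'))^2\bigr]\ge\frac{\eta^2}{2}\Pr(u>m+1).
\]
The same argument applies to $-u$ and $-m$.
\end{proof}

\section{Extreme amenability for operator spaces}\label{sec:spaces}

Throughout this section $M$ is an operator space or an operator system, $G=\Aut(M)$, and $s\in S(M)$ is fixed. A reader interested only in $\NGu$ may put $s=0$ everywhere.

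\subsection{Almost invariant families of embeddings}

\begin{lemma}\label{lem:cutoff}
Let $F\subseteq G$ be finite and $\eta>0$. There are a finite family $(T_w)_{w\in B}$ of morphisms $M\to M$, one of which is the identity, and permutations $(\sigma_a)_{a\in F}$ of $B$, such that
\[
\|T_w(gx)-T_{\sigma_a(w)}(hx)\|\le\eta+|s(gx)-s(hx)|
\]
whenever $w\in B$, $\|x\|\le1$, and $g,h\in G$ satisfy $gh^{-1}=a\in F$.
\end{lemma}

\begin{proof}
Let $|\cdot|$ be the word length with respect to $F\cup F^{-1}$ on the subgroup generated by $F$. Fix an integer $N\ge2/\eta$, and set
\[
B=\{w:|w|\le N\},\qquad \lambda_w=1-\frac{|w|}{N},\qquad T_w(x)=\lambda_w\,wx+(1-\lambda_w)\,s(x)1.
\]
Each $T_w$ is a convex combination of morphisms, and $T_{\Id}=\Id$. For $a\in F$, the map $w\mapsto wa$ is a bijection from $B\cap Ba^{-1}$ onto $B\cap Ba$. Extend it in any way to a permutation $\sigma_a$ of the finite set $B$.

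If $w\in B\cap Ba^{-1}$, then $\sigma_a(w)=wa$ and $wah=wg$. Therefore
\[
T_w(gx)-T_{wa}(hx)=(\lambda_w-\lambda_{wa})\bigl(wgx-s(gx)1\bigr)+(1-\lambda_{wa})\bigl(s(gx)-s(hx)\bigr)1,
\]
and the first summand has norm at most $2/N\le\eta$. For any other $w\in B$, neither $wa$ nor $\sigma_a(w)a^{-1}$ belongs to $B$. Then $w$ and $\sigma_a(w)$ both have length $N$, and the difference to be estimated is just $(s(gx)-s(hx))1$.
\end{proof}

If $H$ is a group, $\sigma\in H$ and $\pi\in H^n$, we write $\sigma\pi=(\sigma\pi_1,\dots,\sigma\pi_n)$. The map $\pi\mapsto\sigma\pi$ preserves the uniform probability.

\begin{lemma}\label{lem:average}
Let $F\subseteq G$ be finite, $\eta>0$ and $n\ge1$. There are a finite group $H$, elements $(\sigma_a)_{a\in F}$ of $H$, an integer $k$, and embeddings $\Phi_\pi:M\to\ell_\infty^k(M)$ for $\pi\in H^n$, such that for $\|x\|\le1$ and $\pi,\pi'\in H^n$:
\begin{enumerate}[(a)]
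\item $\|\Phi_\pi(x)-\Phi_{\pi'}(x)\|\le2d(\pi,\pi')$;
\item $\|\Phi_\pi(gx)-\Phi_{\sigma_a\pi}(hx)\|\le\eta+|s(gx)-s(hx)|$ whenever $gh^{-1}=a\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $(T_w)_{w\in B}$ and $(\sigma_a)_{a\in F}$ from Lemma \ref{lem:cutoff}, and let $H$ be the group of all permutations of $B$. Let $k=|B|^n$, index the coordinates of $\ell_\infty^k(M)$ by $B^n$, and define
\[
\Phi_\pi(x)(b_1,\dots,b_n)=\frac1n\sum_{i=1}^nT_{\pi_i(b_i)}(x).
\]
Every coordinate of $\Phi_\pi$ is a morphism, and the one with $b_i=\pi_i^{-1}(\Id)$ for all $i$ is the identity. So $\Phi_\pi$ is an embedding. Both estimates follow by comparing the sums term by term.
\end{proof}

\subsection{Equivariant maps and extreme amenability}

The next proposition is the common core of the two main theorems.

\begin{proposition}\label{prop:map}
Suppose that $M$ is homogeneous and sum-closed. Then the orbit closure of $s$ in $S(M)$ admits a continuous equivariant map into every $G$-flow $K$.
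\end{proposition}

\begin{proof}
Let $f:K\to\mathbb R$ be continuous. By compactness of $K$, every $v$ in some neighborhood of the identity of $G$ satisfies $|f(q\cdot v)-f(q)|\le1$ for all $q\in K$. Since $d_D(g^{-1}h,\Id)=d_D(g,h)$, we can fix $\delta_f>0$ and a finite subset $D_f$ of the unit ball of $M$ such that
\begin{equation}\label{eq:uc}
d_{D_f}(g,h)\le4\delta_f\quad\Longrightarrow\quad|f(q\cdot g)-f(q\cdot h)|\le1\ \text{ for all }q\in K.
\end{equation}
Call a triple $(f,g,h)$, with $g,h\in G$, a \emph{test} if $d_{D_f}(s\cdot g,s\cdot h)\le\delta_f$. Say that $p\in K$ \emph{passes} this test if $|f(p\cdot g)-f(p\cdot h)|\le3$.

\smallskip
\noindent\emph{Claim.} Some point $p\in K$ passes all tests.
\smallskip

Each test is a closed condition on $p$, so it suffices to consider a nonempty finite set $\mathcal T$ of tests. With $(f,g,h)$ ranging over $\mathcal T$, let $\eta$ be the least of the numbers $\delta_f$, let $F$ be the set of the elements $gh^{-1}$, and let $D$ be the union of the sets $gD_f\cup hD_f$. Fix $n>8|\mathcal T|/\eta^2$ and apply Lemma \ref{lem:average}.

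Choose finite-dimensional subspaces $E,E'\subseteq M$ such that $D\subseteq E$ and $\Phi_\pi(E)\subseteq\ell_\infty^k(E')$ for all $\pi\in H^n$. As $M$ is sum-closed, there is an embedding $\iota:\ell_\infty^k(E')\to M$. As $M$ is homogeneous, there are $\gamma_\pi\in G$ with $d_D(\gamma_\pi,\iota\circ\Phi_\pi)\le\eta$. Fix any $p_0\in K$. We show that $p_0\cdot\gamma_\pi$ passes all the tests in $\mathcal T$ with positive probability.

Let $(f,g,h)\in\mathcal T$ and $\sigma=\sigma_{gh^{-1}}$. Parts (a) and (b) of Lemma \ref{lem:average} give
\begin{align}
d_{D_f}(\gamma_\pi h,\gamma_{\pi'}h)&\le2\eta+2d(\pi,\pi'),\label{eq:lip}\\
d_{D_f}(\gamma_\pi g,\gamma_{\sigma\pi}h)&\le3\eta+\delta_f\le4\delta_f.\label{eq:shift}
\end{align}
By \eqref{eq:uc} and \eqref{eq:lip}, Lemma \ref{lem:conc} applies to $u(\pi)=f(p_0\cdot\gamma_\pi h)$. So, outside a set of probability at most $8/(n\eta^2)<1/|\mathcal T|$, both $u(\pi)$ and $u(\sigma\pi)$ are within $1$ of a fixed median of $u$. For such $\pi$, by \eqref{eq:uc} and \eqref{eq:shift},
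\[
|f(p_0\cdot\gamma_\pi g)-f(p_0\cdot\gamma_\pi h)|\le|f(p_0\cdot\gamma_\pi g)-u(\sigma\pi)|+|u(\sigma\pi)-u(\pi)|\le1+2.
\]
A union bound over $\mathcal T$ proves the claim.

Let $p$ be as in the claim, and let $\Gamma$ be the closure of the orbit of $(s,p)$ in $S(M)\times K$. Suppose that $(t,q),(t,q')\in\Gamma$, and fix $f$. If $(s\cdot g,p\cdot g)$ and $(s\cdot h,p\cdot h)$ are close enough to these two points, then $(f,g,h)$ is a test. Passing to the limit, we get $|f(q)-f(q')|\le3$. This holds for every continuous $f:K\to\mathbb R$, so $q=q'$. Thus the compact invariant set $\Gamma$ is the graph of a map from the orbit closure of $s$ to $K$, which is necessarily continuous and equivariant.
\end{proof}

\begin{theorem}\label{thm:ea}
The automorphism group of a homogeneous sum-closed operator space is extremely amenable. In particular, so are $\Aut(\NGu)$, $\Aut(\mathbb{CG})$, and $\Aut(\mathbb G_q)$ for every $q\ge1$.
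\end{theorem}

\begin{proof}
Here $S(M)$ is a single point, and by Proposition \ref{prop:map} it maps equivariantly into every flow. The second assertion follows by Example \ref{ex:limits}.
\end{proof}

\subsection{The approximate Ramsey property}

The Ramsey statement from which \cite{BLLM2} derives extreme amenability can also be read off from Lemmas \ref{lem:conc} and \ref{lem:average}. Let $\Emb(X,Y)$ be the set of embeddings $X\to Y$, with the distance given by the completely bounded norm.

\begin{proposition}
Let $M$ be a homogeneous sum-closed operator space. For all $X,Y\in\Age(M)$ and $\varepsilon>0$ there is $Z\in\Age(M)$ such that every $1$-Lipschitz function $c:\Emb(X,Z)\to\mathbb R$ has oscillation at most $\varepsilon$ on $\gamma\circ\Emb(X,Y)$ for some $\gamma\in\Emb(Y,Z)$.
\end{proposition}

\begin{proof}
We may assume that $X,Y\subseteq M$ and $r=\dim X\ge1$. Put $\eta=\varepsilon/(8r)$, and let $D$ be an Auerbach basis of $X$. Expanding in this basis shows that $\|\phi-\psi\|_{\mathrm{cb}}\le r\,d_D(\phi,\psi)$ for all linear maps $\phi,\psi$ on $X$. By homogeneity and the compactness of $\Emb(X,Y)$, there is a finite set $F\subseteq G$ such that every $\phi\in\Emb(X,Y)$ satisfies $d_D(\phi,a)\le\eta$ for some $a\in F$. Apply Lemma \ref{lem:average} with $n>4|F|/\eta^2$. Let $Z$ be the span of all the spaces $\Phi_\pi(X+Y)$. It belongs to $\Age(M)$ because $M$ is sum-closed.

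Given $c$, Lemma \ref{lem:conc} applies to $u(\pi)=c(\Phi_\pi|_X)/(2r\eta)$. So there are $m$ and $\pi$ with $|u(\sigma_a\pi)-m|\le1$ for all $a\in F$. If $d_D(\phi,a)\le\eta$, then $d_D(\Phi_\pi\circ\phi,\Phi_{\sigma_a\pi})\le2\eta$, by Lemma \ref{lem:average}(b) with $h=\Id$. Hence $|c(\Phi_\pi\circ\phi)-2r\eta m|\le4r\eta=\varepsilon/2$, and $\gamma=\Phi_\pi|_Y$ is as required.
\end{proof}

\subsection{Spaces and systems with a distinguished functional}

Let $\Omega:M\to R$ be a morphism, and let $\Aut(M,\Omega)$ be the group of those $g\in\Aut(M)$ with $\Omega\circ g=\Omega$. We call $\Omega$ \emph{generic} if:
\begin{enumerate}[(i)]
\item for every $E\in\Age(M)$ and every morphism $t:E\to R$ there is an embedding $\iota:E\to M$ with $\Omega\circ\iota=t$;
\item every embedding $\phi:E\to M$ of a finite-dimensional subspace $E\subseteq M$ with $\Omega\circ\phi=\Omega|_E$ is a pointwise limit on $E$ of elements of $\Aut(M,\Omega)$.
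\end{enumerate}
The generic $R$-functionals and $R$-states of \cite{BLLM2} are defined as Fra\"{\i}ss\'e limits, and so have these properties. The following therefore contains \cite[Corollaries 3.14 and 4.9]{BLLM2}.

\begin{proposition}
If $M$ is sum-closed, $\Age(R)\subseteq\Age(M)$, and $\Omega:M\to R$ is generic, then $\Aut(M,\Omega)$ is extremely amenable.
\end{proposition}

\begin{proof}
Pick $\rho\in S(R)$. Then $s=\rho\circ\Omega$ is fixed by $\Aut(M,\Omega)$, so it suffices to carry out the proof of Proposition \ref{prop:map} for this group. Only the choice of $\gamma_\pi$ changes. By (i), there is an embedding $\iota:\ell_\infty^k(E')\oplus_\infty\Omega(E)\to M$ such that $\Omega\circ\iota$ is the second projection. By (ii), the embedding $x\mapsto\iota(\Phi_\pi(x),\Omega(x))$ of $E$ is within $\eta$ on $D$ of some $\gamma_\pi\in\Aut(M,\Omega)$. The new coordinate does not depend on $\pi$ and takes the same value at $gx$ and $hx$. Hence \eqref{eq:lip} and \eqref{eq:shift} still hold.
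\end{proof}

\section{Noncommutative Choquet simplices and operator systems}\label{sec:systems}

\subsection{The action on the state space}

The noncommutative Poulsen simplex $\NPo$ and the $q$-minimal Poulsen simplex $\mathbb P^{(q)}$ are the matrix state spaces of $A(\NPo)$ and $A(\mathbb P^{(q)})$. Their first levels are $\NPo_1=S(A(\NPo))$ and $\mathbb P^{(q)}_1=S(A(\mathbb P^{(q)}))$; for $q=1$ the latter is the classical Poulsen simplex. As in \cite{BLLM2}, the duality of Webster and Winkler \cite[Section 3]{WW} is used to identify their groups of matrix affine homeomorphisms with $\Aut(A(\NPo))$ and $\Aut(A(\mathbb P^{(q)}))$.

It remains to see that the actions on these state spaces are minimal. This is due to Glasner \cite{Gla87} for the Poulsen simplex and to Lupini \cite{Lup18} in the other cases. We include a pigeonhole argument for completeness.

\begin{lemma}\label{lem:minimal}
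If $M$ is a homogeneous sum-closed operator system, then the $\Aut(M)$-flow $S(M)$ is minimal.
\end{lemma}

\begin{proof}
Let $s,t\in S(M)$, let $E\subseteq M$ be a finite-dimensional subsystem, and let $n\ge1$. Choose an embedding $\iota:\ell_\infty^n(E)\to M$. The state $s\circ\iota$ has the form $(x_1,\dots,x_n)\mapsto\sum_js_j(x_j)$, where the $s_j$ are positive functionals with $\sum_js_j(1)=1$. Pick $i$ with $\|s_i\|=s_i(1)\le1/n$. Let $\psi:E\to\ell_\infty^n(E)$ be the embedding that puts $x$ in the $i$-th coordinate and $t(x)1$ in all the others. Then
\[
|s(\iota\psi(x))-t(x)|=|s_i(x-t(x)1)|\le\frac2n\|x\|\qquad(x\in E).
\]
Approximating $\iota\circ\psi$ by an automorphism $g$, we get $\|(s\cdot g-t)|_E\|\le3/n$. As $E$ and $n$ are arbitrary, $t$ lies in the orbit closure of $s$.
\end{proof}

\subsection{The universal minimal flow of \texorpdfstring{$\Aut(\NPo)$}{Aut(NP)}}

\begin{theorem}\label{thm:umf}
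If $M$ is a homogeneous sum-closed operator system, then $S(M)$ is the universal minimal flow of $\Aut(M)$. In particular, $\Aut(\NPo)$ has universal minimal flow $\NPo_1$, and $\Aut(\mathbb P^{(q)})$ has universal minimal flow $\mathbb P^{(q)}_1$ for every $q\ge1$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:minimal}, the flow $S(M)$ is minimal, so it is the orbit closure of any state. By Proposition \ref{prop:map}, it maps continuously and equivariantly into every flow $K$. If $K$ is minimal, this map is onto.
\end{proof}

\end{document}
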